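# Hilbert compression of graphs of groups: the optimal constant is 2/3

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The *Hilbert compression exponent* $\alpha(X)$ of a uniformly discrete metric space $X$ is the supremum of those $\beta\in[0,1]$ for which some Lipschitz map $f$ from $X$ to a Hilbert space satisfies
$$\|f(x)-f(y)\|\ge c\,d(x,y)^\beta\qquad(c>0).\tag{1}$$
Only large distances matter, since one can take the direct sum of $f$ with $x\mapsto e_x\in\ell_2(X)$.

For a subgroup $H\le G$, write $\alpha_G(H)$ for the exponent of $H$ with the induced metric. Write $\alpha(H|G)$ for the supremum obtained when $f$ must be Lipschitz on all of $G$ but (1) is required only on $H$. Thus $\alpha(G)\le\alpha(H|G)\le\alpha_G(H)$.

### Previous results

Dadarlat and Guentner [DG] proved that amalgams and HNN extensions preserve coarse embeddability into Hilbert space. The best quantitative results I know of are these.

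* Dreesen [D1] proved $\alpha(G_1*G_2)\ge\min\{\alpha(G_1),\alpha(G_2),1/2\}$. Hume [Hu] removed the $1/2$, and obtained the corresponding equality for splittings over finite groups and for relatively hyperbolic groups.
* For an HNN extension $G$ of a finitely generated group $H$ along finite index subgroups, Dreesen [D1] proved $\alpha(G)\ge\alpha_G(H)/3$. For proper length functions his constant is $1/6$. Jolissaint and Pillon [JP] treat a special class of HNN extensions.
* For $H$ normal, Dreesen [D2] obtained the constant $1/4$ when $G/H$ has polynomial growth, and $1/5$ when it is hyperbolic.
* Some loss can occur. The group $\mathbb Z\wr\mathbb Z$ has exponent $2/3$, while its infinitely generated base group has induced exponent $3/4$ (see Naor–Peres [NP]).

### New results

Define
$$\Phi(a)=\max\Big\{\frac{2a}3,\ 1-\sqrt{1-a}\Big\},\qquad 0\le a\le1 .$$
The two branches meet at $a=3/4$. The inverse of $\Phi$ is $\gamma\mapsto\gamma\,(2-\max\{\gamma,\frac12\})$.

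Call a subset of a metric space *extendable* if, for some $C$, every 1-Lipschitz Hilbert-valued map on it has a $C$-Lipschitz extension to the whole space. Lipschitz retracts are extendable. So are subsets of finite Assouad–Nagata dimension [LS, Theorem 1.6], such as undistorted virtually nilpotent or hyperbolic subgroups.

**Theorem 1.** Let a finitely generated group $G$ act on a tree, without inversions and with finite quotient. Let $a=\min_v\alpha_G(G_v)$, where $G_v$ runs over the vertex stabilizers.

1. $\Phi(a)\le\alpha(G)\le a$. In particular $\alpha(G)\ge 2a/3$, and $\alpha(G)=1$ if and only if $a=1$.
2. $\alpha(G)=\min_v\alpha(G_v|G)$.
3. If the edge stabilizers are extendable in $G$, then $\alpha(G)=a$.

Part 1 at least doubles Dreesen's bound and makes no assumption on the edge groups. Part 3 extends the Dreesen–Hume formula to infinite edge groups, without relative hyperbolicity. The constant $2/3$ is optimal, even under Dreesen's original hypotheses:

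**Theorem 2.** There are a finitely generated group $H$ and a semidirect product $G=H\rtimes\mathbb Z$ with $\alpha_G(H)=1/2$ and $\alpha(G)=1/3$.

For proper length functions, the whole function $\Phi$ is optimal.

**Theorem 3.** The inequality $\alpha(G)\ge\Phi(\alpha_G(H))$ holds in both of the following cases.

* (i) $H$ has a proper length function $l$, and $G$ is any HNN extension of $H$. The metric is the weighted word metric in which $g\in H$ has weight $l(g)$ and the stable letter has weight 1.
* (ii) $G$ has a proper length function $l$, and $H$ is normal. The quotient $Q=G/H$ is finitely generated, and for its word metric $Q$ has finite Assouad–Nagata dimension and $G\to Q$ is Lipschitz.

For every $a\in(0,1)$ there is an example of (ii) with $\alpha_G(H)=a$ and $\alpha(G)=\Phi(a)$. For $a>1/2$ it has $Q=\mathbb Z^2$. For $a\le1/2$ it has $Q=\mathbb Z$ and is also an example of (i).

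Case (ii) covers all finitely generated $G$ with hyperbolic or polynomial growth quotient. I do not claim that $\Phi(a)$ is optimal at every $a$ in the finitely generated setting of Theorem 1.

Implied constants may depend on the fixed spaces and exponents, but not on scales.

## 2. A local-to-global principle

In this section $X$ is a countable connected graph, with no bound on the degrees. We identify it with its vertex set and write $N_L(A)$ for the closed $L$-neighbourhood of $A$.

A family $\mathcal A$ of nonempty subsets *controls* $X$ if, for every large $L$, there is a cover of $X$ such that:

* each member lies in $N_L(A)$ for some $A\in\mathcal A$;
* each point lies in at most $\mu=L^{o(1)}$ members;
* each ball of radius $\eta=L^{1-o(1)}$ lies in some member.

Allowing $N_{CL}(A)$ gives the same notion. Define $\alpha(\mathcal A)$ by requiring 1-Lipschitz maps on the sets $A\in\mathcal A$ that satisfy (1) with a common $c$. Define $\alpha(\mathcal A|X)$ likewise, requiring each map to be 1-Lipschitz on all of $X$.

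**Lemma 4.** Let $h$ map $X$ to a tree, sending adjacent vertices to equal or adjacent vertices. Then the nonempty fibres $X_u=h^{-1}(u)$ control $X$.

*Proof.* Attach a ray to the tree and orient the tree towards the end of this ray. Every vertex then has a parent. Assign integer levels that increase by 1 from child to parent. Let $D_u$ be the preimage of $u$ and its descendants.

Fix an integer $L\ge2$ and put $J=\lfloor\log_2L\rfloor+1$. With $d(x,\emptyset)=\infty$, set
$$\delta_u(x)=\min\{L,\ d(x,X\setminus D_u)\}.$$
For $0\le j<J$ and $u$ of level divisible by $2^j$, let
$$\Delta_{u,j}=\delta_u-\sup_w\delta_w,\qquad U_{u,j}=\{\Delta_{u,j}\ge L/(4J)\}\cap N_{2L}(X_u).$$
Here $w$ runs over the descendants $2^j$ levels below $u$, and an empty supremum is 0. Each $\Delta_{u,j}$ is 2-Lipschitz.

Fix $x$, and let $n_0$ be the level of $h(x)$. For $n\ge n_0$, let $u_n$ be the ancestor of $h(x)$ at level $n$, and put $\delta(n)=\delta_{u_n}(x)$. Put $\delta(n)=0$ for $n<n_0$. This sequence is nondecreasing, with values in $[0,L]$. We have
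$$\Delta_{u_n,j}(x)=\delta(n)-\delta(n-2^j),$$
and $\Delta_{u,j}(x)=0$ for all other $u$. For fixed $j$ these numbers sum to at most $L$. Hence $x$ lies in at most $4J^2$ of the sets $U_{u,j}$.

Let $n_1$ be least with $\delta(n_1)=L$. Since $\delta(n)\ge\min\{L,n-n_0+1\}$, the interval $[n_0,n_1]$ contains at most $L$ integers. For $n$ in this interval, $d(x,X_{u_n})<L$. Indeed, if $n>n_0$, then a shortest path from $x$ out of $D_{u_{n-1}}$ has length $\delta(n-1)<L$ and ends in $X_{u_n}$.

Partition $[n_0,n_1]$ into maximal dyadic intervals $(n-2^j,n]$, where $2^j\mid n$. There are at most two of each length, so at most $2J$ in all. Their increments sum to $L$, so one of them has $\Delta_{u_n,j}(x)\ge L/(2J)$. The ball of radius $L/(8J)$ about $x$ then lies in $U_{u_n,j}$. ∎

The next lemma is a quantitative form of the gluing argument of [DG].

**Lemma 5.** Let $\mathcal A$ control $X$, and let $0<\beta\le1$. Suppose that for each large $L$ and each $A\in\mathcal A$ there is a Hilbert-valued map $u$ on $N_L(A)$ such that:

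* $\|u(x)-u(y)\|\le1$ for adjacent $x,y$;
* $\|u(x)-u(y)\|\ge L$ when $d(x,y)\ge CL^{1/\beta}$.

If $C$ is independent of $A$ and $L$, then $\alpha(X)\ge\beta$.

*Proof.* Take the cover at scale $L$, and such a map $u$ on each member $U$. By Schoenberg's theorem there are unit vectors $\xi_U(x)$, $x\in U$, with
$$\langle\xi_U(x),\xi_U(y)\rangle=\exp(-\|u(x)-u(y)\|^2/L^2).$$
The vector $\big(\min\{1,d(x,X\setminus U)/\eta\}\big)_U$ has norm at least 1 and changes by at most $\sqrt{2\mu}/\eta$ along an edge. So its normalization $p(x)$ also changes by at most this much.

Put $\Xi_L(x)=\bigoplus_Up_U(x)\xi_U(x)$, a unit vector. For adjacent $x,y$,
$$\|\Xi_L(x)-\Xi_L(y)\|^2=\|p(x)-p(y)\|^2+\sum_Up_U(x)p_U(y)\|\xi_U(x)-\xi_U(y)\|^2\le\frac{2\mu}{\eta^2}+\frac2{L^2}.$$
So $\Xi_L$ is $L^{-1+o(1)}$-Lipschitz. If $d(x,y)\ge CL^{1/\beta}$, then $\langle\Xi_L(x),\Xi_L(y)\rangle\le1/e$, and hence $\|\Xi_L(x)-\Xi_L(y)\|\ge1$.

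Fix $\varepsilon>0$ and $x_0\in X$. Take the direct sum of the maps $L^{1-\varepsilon}(\Xi_L-\Xi_L(x_0))$ over large powers $L$ of 2. It is Lipschitz and satisfies (1) at large distances with exponent $\beta(1-\varepsilon)$. ∎

A *walk in* $Y\subseteq X$ is a stationary reversible Markov chain $(Z_i)$ on a finite subset of $Y$ which, at each step, stays put or crosses an edge. The next lemma uses the duality behind Ball's extension theorem [Ba].

**Lemma 6.** Let $g$ be a Hilbert-valued map on $Y\subseteq X$, and let $t\ge1$ be an integer. Suppose that $\mathbb E\|g(Z_t)-g(Z_0)\|^2\le M^2$ for every walk in $Y$. Then there is a map $u$ on $Y$ with $\|u(x)-g(x)\|\le2M$ for all $x$, and $\|u(x)-u(y)\|\le2M/\sqrt t$ for adjacent $x,y$.

*Proof.* By exhaustion and weak limits, we may assume that $Y$ is finite. Give its vertices and edges positive weights $m_x$ and $c_{xy}$, of total sum 1, and put
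$$\mathcal E(u)=\sum_xm_x\|u(x)-g(x)\|^2+t\sum_{\{x,y\}}c_{xy}\|u(x)-u(y)\|^2.$$
Let $\pi(x)=m_x+2\sum_yc_{xy}$, so that $\pi(Y)\le4$. Let $P$ be the stochastic matrix with off-diagonal entries $c_{xy}/\pi(x)$. It is $\pi$-reversible and its diagonal entries are at least $1/2$, so its spectrum lies in $[0,1]$. For $\lambda\in[0,1]$,
$$(1-\lambda^t)^2+t(1-\lambda)\lambda^{2t}\le(1-\lambda^t)^2+(1-\lambda^t)\lambda^t=1-\lambda^t.$$
Therefore $u=P^tg$ satisfies
$$\mathcal E(u)\le\|u-g\|_\pi^2+t\langle(I-P)u,u\rangle_\pi\le\langle(I-P^t)g,g\rangle_\pi=\frac{\pi(Y)}2\,\mathbb E\|g(Z_t)-g(Z_0)\|^2\le2M^2.$$

The map $u$ lies in the compact convex set $(\operatorname{conv}g(Y))^Y$. By continuity, the minimum of $\mathcal E$ over this set is at most $2M^2$ for nonnegative weights too. Since $\mathcal E$ is convex in $u$ and linear in the weights, the minimax theorem gives one $u$ with $\mathcal E(u)\le 2M^2$ for all weights. Now put all the weight on one vertex or one edge. ∎

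**Lemma 7.** If $\kappa=1/2$, or $1/2<\kappa<\alpha(X)$, then $\mathbb E\,d(Z_0,Z_t)^2\lesssim t^{1/\kappa}$, uniformly over walks in $X$.

*Proof.* For $\kappa=1/2$, use $d(Z_0,Z_t)\le t$. Otherwise take a 1-Lipschitz $f$ satisfying (1) with exponent $\kappa$. We use the forward and backward martingales of [NPSS]. With $P$ the transition matrix, put
$$S_t=\sum_{i=1}^t\big(f(Z_i)-Pf(Z_{i-1})\big),\qquad S_t'=\sum_{i=1}^t\big(f(Z_{i-1})-Pf(Z_i)\big).$$
The martingale $S_t$ has increments of norm at most 2. Thus $\mathbb E\|S_t\|^2\le4t$, and expanding the fourth power gives $\mathbb E\|S_{t+1}\|^4\le\mathbb E\|S_t\|^4+O(t+1)$. So $\mathbb E\|S_t\|^4\lesssim t^2$. By reversibility, $S_t'$ has the same law as $S_t$.

Now $S_t-S_t'=(f+Pf)(Z_t)-(f+Pf)(Z_0)$, and $\|Pf-f\|\le1$ pointwise. Hence
$$\mathbb E\,d(Z_0,Z_t)^{4\kappa}\lesssim\mathbb E\|f(Z_t)-f(Z_0)\|^4\lesssim t^2.$$
Jensen's inequality finishes the proof. ∎

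**Proposition 8.** If $\mathcal A$ controls $X$, then $\alpha(X)=\alpha(\mathcal A|X)$ and $\alpha(X)\ge\Phi(\alpha(\mathcal A))$.

*Proof.* Let $f$ be 1-Lipschitz on $X$ and satisfy (1) on $A$. For $x,y\in N_L(A)$ with $d(x,y)\ge2L$,
$$\|f(x)-f(y)\|\ge c\,(d(x,y)-2L)^\beta-2L.$$
Lemma 5 gives $\alpha(X)\ge\alpha(\mathcal A|X)$. The reverse inequality is trivial.

Next let $0<b<\alpha(\mathcal A)$, and let $\kappa$ be as in Lemma 7. Take a 1-Lipschitz map on $A$ satisfying (1) with exponent $b$. Compose it with a nearest point map $N_L(A)\to A$ to obtain $g$. Then $\|g(x)-g(y)\|\le d(x,y)+2L$.

By Lemma 7, we can apply Lemma 6 with $t=\lceil L^{2\kappa}\rceil$ and $M=O(L)$. The resulting map $u$ changes by at most $C_1L^{1-\kappa}$ along edges, and
$$\|u(x)-u(y)\|\ge c\,(d(x,y)-2L)^b-O(L)\ge C_1L^{2-\kappa}\quad\text{when }d(x,y)\ge C_2L^{(2-\kappa)/b}.$$
Lemma 5, applied to $u/(C_1L^{1-\kappa})$, gives $\alpha(X)\ge b/(2-\kappa)$.

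Let $b\to\alpha(\mathcal A)$ and $\kappa\to\max\{\alpha(X),\frac12\}$. We obtain $\alpha(\mathcal A)\le\Phi^{-1}(\alpha(X))$. ∎

## 3. The lower bounds for groups

**Proof of Theorem 1.** Let $v_1,\dots,v_m$ represent the vertex orbits. Put $X=G\times\{1,\dots,m\}$ and $h(g,i)=gv_i$, so that $h$ is onto.

Join $(1,1)$ to each $(1,i)$, and to $(s,1)$ for each $s$ in a finite generating set, by a finite path whose consecutive vertices have equal or adjacent images. Add all $G$-translates of these edges. This makes $X$ a connected locally finite graph with finitely many edge orbits, and $(g,i)\mapsto g$ is a quasi-isometry.

The fibres of $h$ are the translates of the sets $G_{v_i}\times\{i\}$. Lemma 4 and Proposition 8 give the lower bounds in parts 1 and 2. The upper bounds follow by restriction.

For part 3, let $(v,w)$ be an oriented edge of the tree. Let $Y_{vw}$ be the set of points of $X_v$ with a neighbour in $X_w$. An element of $G$ carrying one edge over $(v,w)$ to another fixes $(v,w)$. So $Y_{vw}$ is a nonempty finite union of orbits of the edge stabilizer.

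A bounded perturbation of a Lipschitz map on a graph is Lipschitz. Hence the sets $Y_{vw}$ are extendable. They fall into finitely many orbits, so one constant $C\ge1$ works for all of them.

Given a 1-Lipschitz $f$ on $X_v$, extend $f|_{Y_{vw}}$ for each neighbour $w$ of $v$. Use this extension over the branch of the tree that contains $w$. The resulting extension of $f$ changes by at most $C$ along every edge of $X$. So $\alpha(G_v|G)=\alpha_G(G_v)$, and part 2 applies. ∎

**Proof of the inequality in Theorem 3.** Let $S$ consist of the stable letter in case (i), and of lifts of finitely many generators of $Q$ in case (ii). The metric of $G$ is bi-Lipschitz equivalent to the weighted word metric with weight 1 on $S$ and weight $\lceil l(g)\rceil$ on $g\in H$. In case (ii) this holds because every $g\in G$ is the product of an element of $H$ and a word in $S^{\pm1}$, both of length $O(l(g))$.

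Form $X$ from the Cayley graph for $H\cup S$ by subdividing each $H$-edge according to its weight. Collapsing the $H$-edges defines a map $h$ to the Bass–Serre tree, or to the Cayley graph of $Q$.

In case (i), take the cover from Lemma 4. In case (ii), finite Assouad–Nagata dimension gives a cover of $Q$ with diameters at most $L$, bounded multiplicity, and every ball of radius $cL$ in some member. Pull it back by $h$.

In either case, intersect each member with $N_L(G)$. It then lies within $O(L)$ of a single coset of $H$. Add the interiors of the subdivided edges as further members. A ball of radius $\eta\le L/2$ lies either in $N_L(G)$ or in one such interior. So the cosets and the edge interiors together control $X$.

Each edge interior is isometric to a subset of a cycle, and so embeds in the plane with distortion at most $\pi/2$. Proposition 8 finishes the proof. ∎

## 4. Tools for the examples

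We bound exponents from above with the following immediate criterion.

**(∗)** Suppose that, for a sequence $s\to\infty$, there are finite subsets of $G$ on which every 1-Lipschitz Hilbert-valued map of $G$ has variance at most $s^{2+o(1)}$. Suppose that a fixed positive fraction of the pairs in each subset are at distance at least $s^{1/\gamma-o(1)}$. Then $\alpha(G)\le\gamma$.

**Lemma 9.** Let $s\ge2$, and let $B$ be a path with at most $2s$ edges or the $s\times s$ grid. Let $V$ be a finite $\mathbb F_2$-space. Let $(\sigma,y)$ be a random element of $V\times B$ with $\Pr[\chi(\sigma)=1]\ge s^{-2}/10$ for every nonzero linear functional $\chi$.

Suppose that a Hilbert-valued map $f$ on $V\times B$ changes by at most $K$ along edges of $B$, and under the moves $(v,y)\to(v+\sigma,y)$. Then $\operatorname{Var}_vf(v,z)\lesssim K^2s^2\log s$ for every $z\in B$.

*Proof.* Let $R$ be the largest effective resistance in $B$. It is at most $2s$ for the path and $O(\log s)$ for the grid. So $R\,|E(B)|\lesssim s^2\log s$. Every Hilbert-valued $\varphi$ on $B$ satisfies $\|\varphi(z)-\varphi(y)\|^2\le R\sum_e\|\nabla_e\varphi\|^2$.

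Apply this to the Fourier coefficient $\hat f(\chi,\cdot)$, and average over $y$ conditionally on $\chi(\sigma)=1$. This gives
$$\|\hat f(\chi,z)\|^2\le20s^2\,\mathbb E\big[1_{\chi(\sigma)=1}\|\hat f(\chi,y)\|^2\big]+2R\sum_e\|\nabla_e\hat f(\chi,\cdot)\|^2.$$
By Parseval's identity, the sum over $\chi\ne0$ is at most $5s^2K^2+2R\,|E(B)|K^2$. ∎

Following Khot and Naor [KN], we get spectral gaps from codes. The next lemma is a standard counting argument.

**Lemma 10.** For large $n$ there is a field $M_n=\mathbb F_2[x]/(p)$, with $\deg p=n$, on which every nonzero linear functional is nonzero at $x^i$ for at least $n/5$ values $0\le i<2n$.

*Proof.* For $p$ irreducible and $\chi\ne0$, the string $(\chi(x^i))_{i<2n}$ determines $p$. Indeed, $p$ is the only monic $q$ of degree $n$ with $\chi(x^iq)=0$ for all $0\le i<n$. At most $2^{0.94n}$ strings of length $2n$ have weight below $n/5$, while there are at least $2^n/(2n)$ irreducible polynomials of degree $n$. ∎

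## 5. Proof of Theorem 2

### The groups

We begin with a central extension in the style of P. Hall. Let $k$ range over the sufficiently large powers of 2. Put $W=\mathbb F_2[x^{\pm1}]$ and $Z=\bigoplus_kM_{2^k}$. Define a bilinear map $\omega:W\times W\to Z$ by
$$\omega(\xi,\zeta)_k=\sum_i\xi_i\zeta_{i+k}\,x^i .$$
Let $\Gamma=W\times W\times Z$, with product
$$(\xi,\zeta,z)(\xi',\zeta',z')=(\xi+\xi',\ \zeta+\zeta',\ z+z'+\omega(\xi,\zeta')).$$
Put $\mathsf a_i=(x^i,0,0)$ and $\mathsf b_i=(0,x^i,0)$. These generate $\Gamma$, because $[\mathsf a_i,\mathsf b_{i+k}]=x^i\in M_{2^k}$. Multiplication by $x$ in all coordinates is an automorphism shifting the indices. Let $\Gamma_r=\langle\mathsf a_i,\mathsf b_i:|i|\le r\rangle$.

Let $\mathbf F$ be the free group on $\mathsf u,\mathsf w$, viewed as a tree. Call the left cosets of $\langle\mathsf w\rangle$ *lines*. For each line $\lambda=p\langle\mathsf w\rangle$, take a copy $\Gamma^\lambda$ of $\Gamma$ and label its generators $\mathsf a_{p\mathsf w^i},\mathsf b_{p\mathsf w^i}$. By shift invariance, the choice of $p$ does not matter.

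The group $\mathbf F$ acts on $\bigoplus_\lambda\Gamma^\lambda$ by left multiplication of the indices. Let $\mathsf t$ act by right multiplication of the indices by $\mathsf w$. These actions commute. Define
$$H=\Big(\bigoplus_\lambda\Gamma^\lambda\Big)\rtimes\mathbf F,\qquad G=\Big(\bigoplus_\lambda\Gamma^\lambda\Big)\rtimes(\mathbf F\times\langle\mathsf t\rangle)=H\rtimes\mathbb Z .$$

The group $H$ is generated by $\mathsf u,\mathsf w$ and the two generators $\mathsf a,\mathsf b$ indexed by the identity of $\mathbf F$. As in a lamplighter group, $\mathsf u,\mathsf w$ move a cursor in $\mathbf F$, and $\mathsf a,\mathsf b$ act at the cursor.

Conjugation by $\mathsf t^n$ fixes $\mathsf u,\mathsf w$, and on $\mathsf a,\mathsf b$ it agrees with conjugation by $\mathsf w^n$. So on $H$ the word metrics satisfy
$$d_G\le d_H\le3d_G^2.\tag2$$

### The bound $\alpha_G(H)\ge1/2$

*Claim.* Every element of $\Gamma_r$, placed on the line $\langle\mathsf w\rangle$, has $H$-length $O((r+1)\log(r+2))$.

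Its first two coordinates are supported in $[-r,r]$, so they can be written in $O(r)$ steps. Its $k$-th central coordinate has the form $\sum_{i\in E}x^i$ with $E\cup(E+k)\subseteq[-r,r]$.

Cut $[-r,r]$ into blocks of $k/2$ integers, the last possibly shorter. Let $E'$ be the part of $E$ in one block. Then
$$\Big[\prod_{i\in E'}\mathsf a_i,\ \prod_{i\in E'}\mathsf b_{i+k}\Big]=\sum_{i\in E'}x^i\in M_{2^k}.$$
No other central coordinate appears, because $k$ is the only power of 2 in $(k/2,3k/2)$. Starting from the block, this commutator costs $O(k)$ steps. Hence each of the $O(\log(r+2))$ values $k\le2r$ costs $O(r)$ in total. The claim follows.

We now use a variant of the wall construction of [CSV]. Consider the following weighted sets of edges of the tree $\mathbf F$:

* each single edge, with weight 1;
* for each line and each $m\ge1$, each of the $2^m$ residue classes of its edges modulo $2^m$, with weight $m^{-2}$.

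For such a set $E$, write $g\sim_Eg'$ if some path from $g$ to $g'$ in the Cayley graph of $H$ never moves the cursor across $E$. This is an equivalence relation. Let $\Psi(g,g')$ be the total weight of the sets $E$ with $g\not\sim_Eg'$.

Each edge lies in sets of total weight less than 3, so $\Psi\le3d_H$. The kernel $\Psi$ is left invariant. It is also a squared Hilbert distance: for each $E$, send the classes of $\sim_E$ to orthogonal vectors.

Let $g\in H$ have components $g_\lambda$ and cursor $p$. When $g_\lambda\ne1$, let $o_\lambda$ be the point of $\lambda$ nearest to the identity. Let $r_\lambda$ be least with $g_\lambda\in\Gamma_{r_\lambda}$, in coordinates centred at $o_\lambda$. Then $r_\lambda\le|g|_H$.

Let $n$ be the number of edges in the subtree spanned by the identity, $p$ and the points $o_\lambda$. Touring this subtree and using the claim gives
$$|g|_H\lesssim1+n+\sum_{r_\lambda\ge2}r_\lambda\log r_\lambda.$$

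Every path from 1 to $g$ crosses all $n$ edges. If $2\le2^m\le r_\lambda<2^{m+1}$, the path also crosses every residue class modulo $2^m$ on $\lambda$, since otherwise $g_\lambda\in\Gamma_{2^m-1}$. Therefore
$$1+\Psi(1,g)\gtrsim1+n+\sum_{r_\lambda\ge2}\frac{r_\lambda}{\log^2r_\lambda}\gtrsim\frac{|g|_H}{\log^3(|g|_H+2)}.$$
By (2), $d_G^{1/2-o(1)}\le\sqrt\Psi\le3d_G$ at large distances. So $\alpha_G(H)\ge1/2$.

### The bound $\alpha(G)\le1/3$

Let $s=2^k$. Choose points $p_1,\dots,p_{s^2}\in\mathbf F$ of length $O(k)$ on distinct lines. Let $V$ be the sum of the copies of $M_s$ on these lines, so that $|V|=2^{s^3}$.

The element $\sigma_j=p_j[\mathsf a,\mathsf w^k\mathsf b\mathsf w^{-k}]p_j^{-1}$ has length $O(k)$. Its conjugate $\mathsf t^i\sigma_j\mathsf t^{-i}$ is $x^i$ in the $j$-th copy.

Let $\Theta$ be a 1-Lipschitz Hilbert-valued map on $G$. Apply Lemma 9 to $f(v,i)=\Theta(v\mathsf t^i)$, $0\le i<2s$, with $(\sigma,y)=(\mathsf t^i\sigma_j\mathsf t^{-i},i)$ for uniform $i$ and $j$. Lemma 10 gives the probability hypothesis, and $K=O(k)$. So $\Theta$ has variance $O(s^2\log^3s)$ on $V$.

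Balls in $G$ grow at most exponentially, so half of the pairs in $V$ are at distance $\gtrsim s^3$. By (∗), $\alpha(G)\le1/3$.

Theorem 1 now gives $\frac13\ge\alpha(G)\ge\frac23\alpha_G(H)\ge\frac13$. This proves Theorem 2. ∎

## 6. Sharpness in Theorem 3

Since $\Phi$ is strictly increasing, it suffices to find examples with $\alpha_G(H)\ge a$ and $\alpha(G)\le\Phi(a)$. Theorem 2 handles $a=1/2$. An example of (ii) with $Q=\mathbb Z$ gives an example of (i), by the equivalence of metrics noted in Section 3.

Below, $G$ is a wreath product with length $|\cdot|$, and $H$ is its base group. We give $\mathbb Z^2$ the sup norm. To prove $\alpha_G(H)\ge a$, we find a conditionally negative definite (c.n.d.) function $\psi$ on $H$ with
$$|g|^{2a-o(1)}\lesssim\psi(g)\lesssim|g|^2.\tag3$$
The c.n.d. functions are closed under sums and under $\psi\mapsto1-e^{-\psi}$. They include the indicator of the complement of any subgroup. Hence they include $r^2$ for any $r:H\to\mathbb Z_{\ge0}$ whose sublevel sets are subgroups.

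### The case $3/4\le a<1$

Let $\gamma=\Phi(a)\ge1/2$, so that $a=\gamma(2-\gamma)$. Write elements of $G=\mathbb F_2\wr\mathbb Z^2$ as $(E,z)$, with $E\subset\mathbb Z^2$ finite. Use the proper length
$$|(E,z)|=\operatorname{diam}(E\cup\{0,z\})+(\#E)^{1/(2\gamma)}.$$
For $g=(E,0)\ne1$, put $r=\max_{y\in E}|y|$ and $j=\#E$. Let
$$\psi(g)=r^2+\sum_{y\in E}(1+|y|)^{2-2\gamma}.$$
The sum is at most $(1+r)^{2-2\gamma}j\lesssim|g|^2$. Half of the points of $E$ have $1+|y|\gtrsim\sqrt j$, so the sum is $\gtrsim j^{2-\gamma}=(j^{1/(2\gamma)})^{2a}$. Thus (3) holds.

Apply Lemma 9 with $B$ an $s\times s$ box at the origin, $V=\mathbb F_2^B$, and $\sigma=\{y\}$ for uniform $y$. Half of the pairs in $V$ are at distance $\gtrsim s^{1/\gamma}$. By (∗), $\alpha(G)\le\gamma$.

### The case $1/2<a<3/4$

We place the generators of a lamp far apart, as Brieussel and Zheng do [BZ].

Take an expander family of finite groups $\Lambda_k$, each generated by involutions $\sigma_1,\dots,\sigma_q$, with $q$ fixed. By property (T) of $SL_3(\mathbb F_2[x])$, one can use the groups $SL_3(\mathbb F_2[x]/(x^n))$ with the elementary matrices $e_{ij}(1),e_{ij}(x)$. Let $\ell_k$ be the diameter of $\Lambda_k$. Choose integers $s_k$ with $\ell_k\asymp s_k^{3/(2a)-2}$, and pass to a subsequence so that $s_k\ge2^{2^k}$.

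Let $G=(\bigoplus_k\Lambda_k)\wr\mathbb Z^2$. It is generated by unit cursor moves and by *letters* $(k,i)$. With the cursor at $z$, this letter multiplies the $\Lambda_k$-lamp at $z+is_ke_1$ by $\sigma_i$.

The cost of a word is the diameter of its cursor path, plus its number of letters, plus the largest $2^k$ among its letters. Minimal cost is a proper length function, and $G\to\mathbb Z^2$ is Lipschitz.

*The base group.* For the lamp $(k,y)$, let $\rho_1\le\rho_2$ be the two smallest of the numbers $1+|y-is_ke_1|$. Then $\rho_2\ge1+s_k/2$. Fix an index $i$ attaining $\rho_1$. Call the lamp *lit* if its value is not 1, and *deep* if its value is not in $\langle\sigma_i\rangle$.

For $g\in H$, let $r$ be the least integer such that $g$ can be written with the cursor in $[-r,r]^2$, using only letters with $2^k\le r$. Define the c.n.d. function
$$\psi(g)=r^2+\sum_{\text{lit}}\rho_1+\sum_{\text{deep}}\rho_2.$$
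We have $r\le|g|$, at most $|g|$ lamps are lit, and each $\rho$ occurring is at most $r+1$. So $\psi\lesssim|g|^2$.

Let $j_k$ and $j_k'$ count the lit and deep $\Lambda_k$-lamps. If $j_k'>0$, then $s_k\le2r$, so all generators of a deep lamp are accessible within distance $O(r)$. Hence
$$|g|\lesssim r+\sum_{2^k\le r}(j_k+\ell_kj_k').$$
For fixed $k$, only $O(\rho^2)$ lamps have $\rho_1\le\rho$. So $\psi\gtrsim j_k^{3/2}$. Also $\psi\gtrsim s_kj_k'$. Consequently
$$(\ell_kj_k')^{2a}\asymp(s_kj_k')^{3-4a}\big((j_k')^{3/2}\big)^{4a-2}\lesssim\psi .$$
Thus $|g|\lesssim\psi^{1/(2a)}\log(r+2)$, which proves (3).

*The whole group.* Fix $k$, and write $\Lambda,s,\ell$ for $\Lambda_k,s_k,\ell_k$. Let $B$ be an $s\times s$ box at the origin, and let $\Theta$ be 1-Lipschitz on $G$.

For $g\in\Lambda^B$, apply Lemma 9 to $V_i=\langle\sigma_i\rangle^B$ and $f(v,z)=\Theta(gv,z-ise_1)$, where $\sigma$ changes the lamp at a uniform $y\in B$. Here $K=O(\log s)$. Returning the cursor to 0 costs $O(s)$. So $\Theta$ has variance at most $s^{2+o(1)}$ on every coset $gV_i$.

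Let $P_i$ be the projection on $L^2(\Lambda)$ that averages over right multiplication by $\langle\sigma_i\rangle$. The product $\Pi=P_1\cdots P_q$ has norm at most $1-c$ on mean-zero functions, with $c>0$ independent of $k$. Indeed, if it nearly preserved the norm of a vector, each projection would move that vector very little, contradicting expansion. The same bound holds for $\Pi^{\otimes B}$. So, for the uniform probability measure on $\Lambda^B$,
$$c\,\|\Theta-\mathbb E\Theta\|_2\le\|\Theta-\Pi^{\otimes B}\Theta\|_2\le\sum_i\|\Theta-P_i^{\otimes B}\Theta\|_2\le s^{1+o(1)}.$$

The mean word length in $\Lambda$ is at least $\ell/2$. So at least a quarter of the pairs in $\Lambda^B$ are at distance at least $s^2\ell/4\asymp s^{3/(2a)}$. By (∗), $\alpha(G)\le2a/3$.

### The case $0<a<1/2$

We use Reed–Muller quotients, as in [BGH]. For each large integer $k$, put $s=2^k$. Let $m$ be least with $\sum_{i\le2k}\binom mi\ge s^{1/a}$. Then $2k<m=O(k)$.

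Let $A$ be the space of functions $\mathbb F_2^m\to\mathbb F_2$ modulo the polynomials of degree less than $m-2k$. Let $|v|$ denote word length in $A$ with respect to the point masses. Then $s^{1/a}\le\dim A\le2s^{1/a}$ and $|v|\le\dim A$.

The dual of $A$ is the space of polynomials of degree at most $2k$. So each nonzero functional is nonzero on at least a fraction $s^{-2}$ of the point masses.

Let $\chi$ be summation over a uniformly random affine subspace of codimension $2k$. For a point mass $e$ we have $\Pr[\chi(e)=1]=s^{-2}$. In this notation, Theorem 1 of [BKSSZ] states that, for an absolute constant $\varepsilon_1>0$,
$$\Pr[\chi(v)=1]\ge\min\{|v|/(2s^2),\ \varepsilon_1\}\qquad(v\in A).\tag4$$

Put $n=\lceil s^{1/(2a)}\rceil\ge s$ and $V_k=A\otimes M_n$. For $\epsilon\in\{0,1\}$, the powers $x^i$ with $\epsilon n\le i<(\epsilon+1)n$ form a basis of $M_n$. Let $\Sigma_\epsilon$ consist of their tensor products with the point masses.

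Write $v\in V_k$ as $(v_1,\dots,v_n)\in A^n$ in this basis. Its $\Sigma_\epsilon$-length is $|v|_\epsilon=\sum|v_i|$. Define
$$\psi_\epsilon(v)=s^3\,\mathbb E\Big[1-\exp\big(-\#\{i:\chi(v_i)=1\}/s\big)\Big].$$
This function is c.n.d. and subadditive. It is at most 1 on $\Sigma_\epsilon$, and at most $s$ on $\Sigma_{1-\epsilon}$.

Order the $v_i$ by decreasing length. By (4) and the bound $|v_i|\le2s^{1/a}$,
$$\psi_\epsilon(v)\gtrsim\sum_{i\le s}\min\{|v_i|,s^2\}\gtrsim\sum_{i\le s}|v_i|^{2a}\gtrsim|v|_\epsilon^{2a}.\tag5$$
The last step uses $|v|_\epsilon\le\sum_{i\le s}|v_i|+n|v_s|$, together with $2a<1$ and $n^{2a}\le2s$.

Give $G=(\bigoplus_kV_k)\wr\mathbb Z$ the following proper weighted word metric. Cursor moves cost 1. With the cursor at $z$, adding an element of $\Sigma_\epsilon\subset V_k$ to the lamp at $z+\epsilon2^k$ costs $k$.

*The base group.* For the lamp $(k,y)$, choose $\epsilon=\epsilon(k,y)$ minimizing $|y-\epsilon2^k|$. For $g\in H$, let $r$ be the largest such minimum over its nonzero lamps. Put
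$$\psi(g)=r^2+\sum_{k,y}k\,\psi_{\epsilon(k,y)}(g_{k,y}).$$
In a shortest word for $g$, a letter of the chosen type contributes at most $k$ to the sum. A letter of the other type contributes at most $k2^k$, and its use forces $2^k\le2|g|$. Since $r\le|g|$, we get $\psi\le3|g|^2$. Also
$$|g|\le4r+\sum_{k,y}k\,|g_{k,y}|_{\epsilon(k,y)},$$
so (5) gives (3).

*The whole group.* Apply Lemma 9 to the copy of $V_k$ at 0, with the cursor in $B=[-s,0]$ and $K=k$. Take $\sigma=e\otimes x^i$ with $e$ and $0\le i<2n$ uniform. Take $y=0$ if $i<n$, and $y=-s$ otherwise.

By Lemma 10, a nonzero functional on $V_k$ is nonzero on $A\otimes x^i$ for at least a tenth of the indices $i$. For each such $i$ it is nonzero on at least a fraction $s^{-2}$ of the elements $e\otimes x^i$. So the probability hypothesis holds, and every 1-Lipschitz map has variance at most $s^{2+o(1)}$ on $V_k$.

An element of $V_k$ of $G$-length $D$ is a sum of at most $D$ elements of $\Sigma_0\cup\Sigma_1$, a set of size $2^{O(k)}$. So half of the pairs in $V_k$ are at distance $\gtrsim(\dim V_k)/k\ge s^{3/(2a)}/k$. By (∗), $\alpha(G)\le2a/3$.

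This completes the proof of Theorem 3. ∎

## References

* [Ba] K. Ball, *Markov chains, Riesz transforms and Lipschitz maps*, Geom. Funct. Anal. 2 (1992).
* [BGH] B. Barak, P. Gopalan, J. Håstad, R. Meka, P. Raghavendra, D. Steurer, *Making the long code shorter*, FOCS 2012.
* [BKSSZ] A. Bhattacharyya, S. Kopparty, G. Schoenebeck, M. Sudan, D. Zuckerman, *Optimal testing of Reed–Muller codes*, FOCS 2010; arXiv:0910.0641.
* [BZ] J. Brieussel, T. Zheng, *Speed of random walks, isoperimetry and compression of finitely generated groups*, Ann. of Math. 193 (2021).
* [CSV] Y. Cornulier, Y. Stalder, A. Valette, *Proper actions of lamplighter groups associated with free groups*, C. R. Math. 346 (2008).
* [DG] M. Dadarlat, E. Guentner, *Constructions preserving Hilbert space uniform embeddability of discrete groups*, Trans. Amer. Math. Soc. 355 (2003); and *Uniform embeddability of relatively hyperbolic groups*, J. Reine Angew. Math. 612 (2007).
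* [D1] D. Dreesen, *Hilbert space compression for free products and HNN-extensions*, arXiv:1002.3879.
* [D2] D. Dreesen, *Hilbert space compression under direct limits and certain group extensions*, arXiv:1009.2014.
* [Hu] D. Hume, *Direct embeddings of relatively hyperbolic groups with optimal $\ell^p$ compression exponent*, arXiv:1111.6013.
* [JP] P.-N. Jolissaint, T. Pillon, *$L^p$ compression of some HNN extensions*, arXiv:1306.0412.
* [KN] S. Khot, A. Naor, *Nonembeddability theorems via Fourier analysis*, Math. Ann. 334 (2006).
* [LS] U. Lang, T. Schlichenmaier, *Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions*, Int. Math. Res. Not. 2005, no. 58.
* [NP] A. Naor, Y. Peres, *$L_p$ compression, traveling salesmen, and stable walks*, Duke Math. J. 157 (2011).
* [NPSS] A. Naor, Y. Peres, O. Schramm, S. Sheffield, *Markov chains in smooth Banach spaces and Gromov hyperbolic metric spaces*, Duke Math. J. 134 (2006).
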